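# The $C_2$-equivariant cohomology of complex projective spaces from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costenoble, Hudson and Tilson computed the ordinary $C_2$-cohomology of finite complex projective spaces, with Burnside ring coefficients and the extended grading of Costenoble and Waner. We give a short proof of their full theorem. The Gysin sequence of a hyperplane constructs the generators and proves the relations and unique divisibility. One induction then gives both freeness and completeness of the relations. The cohomology of infinite projective space, an input to the earlier proof, follows from the same argument.

## 1. The theorem

Let $G=C_2$, let $\sigma$ be the real sign representation, and put
$$X_{p,q}=\mathbb P(\mathbb C^p\oplus\mathbb C^{q\sigma})\ \subset\ B=\mathbb P(\mathbb C^\infty\oplus\mathbb C^{\infty\sigma}),\qquad X_{0,0}=\emptyset .$$
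Let $\omega$ be the tautological line bundle and $\chi\omega=\omega\otimes\mathbb C^\sigma$. For a $G$-space $Y$ over $B$, write $H^*(Y)$ for its unreduced ordinary cohomology with Burnside ring coefficients [CW]. It is graded on
$$RO(\Pi B)=\mathbb Z\{1,\sigma,\omega\},\qquad\text{where}\quad \chi\omega=2+2\sigma-\omega .$$
The *weight* of the degree $a+b\sigma+n\omega$ is $n$. All classes are understood to be homogeneous.

Let $\mathbb H$ be the $RO(G)$-graded cohomology of a point. Its elements $\kappa,e,\xi$ are recalled in §2. Let $x=c_\omega$ and $y=c_{\chi\omega}$ be the Euler classes. In §4 we construct classes $\zeta_1\in H^{\omega-2}(B)$ and $\zeta_0\in H^{\chi\omega-2}(B)$. These four classes keep their names on subspaces of $B$.

**Theorem.** *Let $0\le p,q<\infty$ with $p+q>0$, and let $R_{p,q}=H^*(X_{p,q})$.*

**(a)** *For each $k\ge0$ there are unique classes $x_k,y_k\in R_{p,q}$ with $\zeta_0^kx_k=x^p$ and $\zeta_1^ky_k=y^q$.*

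**(b)** *As an $\mathbb H$-algebra, $R_{p,q}$ is generated by the central classes $x,y,\zeta_0,\zeta_1,x_k,y_k$. A complete set of relations, with $k,l\ge0$, is*
$$x_0=x^p,\qquad y_0=y^q,\qquad \zeta_0x_{k+1}=x_k,\qquad \zeta_1y_{k+1}=y_k, \tag{R1}$$
$$\zeta_0\zeta_1=\xi,\qquad \zeta_1y=(1-\kappa)\zeta_0x+e^2, \tag{R2}$$
$$x_ky_l=0. \tag{R3}$$

**(c)** *$R_{p,q}$ is a free $\mathbb H$-module, of rank $p+q$ in each weight.*

This is Theorem A of [CHT], in the full form stated in their §3, together with the completeness assertion of their §4.3. They write $x_k=\zeta_0^{-k}c_\omega^p$ and $y_k=\zeta_1^{-k}c_{\chi\omega}^q$. Their relation $c_\omega^pc_{\chi\omega}^q=0$ is the case $k=l=0$ of (R3), and they derive the other cases by cancellation. As in [CHT], parts (b) and (c) hold for Mackey functor valued cohomology.

### Previous work

Lewis [L] computed the $RO(G)$-graded part. Costenoble [C] computed $H^*(B)$, using isotropy separation and Bergman's diamond lemma.

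The simplest proof of the finite case that I know is the one in the final version of [CHT], which already simplifies the authors' original argument. It has four stages.

1. It imports $\zeta_0$, $\zeta_1$, the relations (R2), and the input for the cases $pq=0$ from [C].
2. It proves a criterion for recognizing a basis, using parametrized module spectra and geometric fixed points.
3. It builds a basis from Poincaré duality push-forwards, checks the criterion, and lists the basis in ten cases.
4. It proves cancellation laws for $\zeta_0$ and $\zeta_1$ in four ranges of degrees. From these it derives eleven families of relations to obtain completeness.

Later work of Costenoble and Hudson uses a similar basis criterion [CH1], or applies split exact sequences to quadrics with the present theorem as input [CH2]. Beaudry, Lewis, May, Pauli and Tatum [BLMPT] use Thom spaces to recover the cohomology of $B$ with $\underline{\mathbb F}_2$ coefficients.

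### What is new

The contribution is the proof. It uses no result of [C] or [CHT], and it needs no basis criterion, Poincaré duality, or analysis of cancellation ranges. It rests on two observations.

- In a few specific degrees, neighbouring terms of the hyperplane sequence vanish. This produces $\zeta_0$, $\zeta_1$, their relations, and unique divisibility.
- The same sequence has an algebraic counterpart in the proposed presentation. Comparing the two proves freeness and completeness together.

The hyperplane sequence itself is classical. Splitting equivariant projective spaces one line at a time goes back to Cole for complex oriented theories; see [CGK]. From [CHT] I take the recursive shape of the basis and the idea of obtaining the divided classes as push-forwards. They also deduce from their basis theorem that the push-forward is split injective in the appropriate weights. Here that splitting is immediate and drives the induction.

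## 2. Background

We use the following general properties of the theory [CW].

**(A) Axioms.** There are long exact sequences of pairs, excision, homotopy invariance and cup products. In degrees from $RO(G)$ the theory is the usual Bredon cohomology. In particular, it vanishes in negative integer degrees.

**(B) Change of base** [CW, 3.8.2]. The group $H^\alpha(Y)$ depends only on the image of $\alpha$ in $RO(\Pi Y)$. If that image is zero, $H^\alpha(Y)$ contains a unit of $H^*(Y)$.

**(C) Thom isomorphism** [CW, 3.11.3]. A $G$-vector bundle $N\to Y$ of dimension $\nu$ has a Thom class, meaning a class in $H^\nu(N,N\setminus Y)$ that restricts to a generator over each orbit. Multiplication by any such class is an isomorphism
$$H^{\alpha-\nu}(Y)\cong H^{\alpha-\nu}(N)\longrightarrow H^\alpha(N,N\setminus Y).$$
The Euler class is its pullback along the zero section.

We also use a small part of Stong's calculation of $\mathbb H$, published in [L]. Write $\rho$ for the forgetful map to nonequivariant integral cohomology.

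**(D) Coefficients.**

- $\mathbb H^0$ is the Burnside ring $A(G)$. An element $u$ is determined by the cardinalities $|u|=\rho(u)$ and $|u^G|$. We put $\kappa=2-[G]$.
- $\mathbb H^{2\sigma}$ is infinite cyclic on $e^2$, the Euler class of $\mathbb C^\sigma$, and $ue^2=|u^G|e^2$.
- $\rho:\mathbb H^{2\sigma-2}\to\mathbb Z$ is an isomorphism, and $\xi=\rho^{-1}(1)$.
- $\mathbb H^{a+b\sigma}=0$ if $a>0$ and $a+b>0$.

**Signs.** We identify fibres of complex bundles by complex linear maps, and normalize their Thom classes to be $1$ on each fibre. The group of complex linear automorphisms of a representation is connected. So these identifications introduce no signs, and classes of degree $a+b\sigma+n\omega$ with $a,b$ even are central.

**Mackey functors.** The Mackey functor valued theory has the two levels $H^*(Y)$ and $H^*(G\times Y)$. All named classes, and all computations in §4, are at the first level. The sequence in §3 is one of Mackey functors, and §§5–6 apply word for word at either level.

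**Restriction to fixed points.** The fixed set of $B$ has two components, $\mathbb P(\mathbb C^\infty)$ and $\mathbb P(\mathbb C^{\infty\sigma})$. Restriction to a point of the first or second gives $\mathbb H$-algebra maps
$$r_0:H^\alpha(B)\to\mathbb H^{\alpha_0},\qquad r_1:H^\alpha(B)\to\mathbb H^{\alpha_1}.$$
Here $\alpha_0$ and $\alpha_1$ are obtained from $\alpha$ by replacing $\omega$ with $2$ and $2\sigma$ respectively. The components are path connected, so the choice of point does not matter. We use the same notation on any projective subspace meeting the relevant component. By naturality of Euler classes,
$$r_0(x)=r_1(y)=0,\qquad r_0(y)=r_1(x)=e^2,\qquad \rho(x)=\rho(y)=c_1(\omega). \tag{1}$$

**Symmetry.** The identification $\mathbb P(V)\cong\mathbb P(V\otimes\mathbb C^\sigma)$ interchanges $p$ and $q$, $\omega$ and $\chi\omega$, $x$ and $y$, and $r_0$ and $r_1$. It will also interchange $\zeta_0$ and $\zeta_1$.

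## 3. The hyperplane sequence

Let $V\subset\mathbb C^\infty\oplus\mathbb C^{\infty\sigma}$ be spanned by a finite or infinite set of coordinate vectors. Let $v$ be one of them, and let $V'$ be the span of the others. Put $X=\mathbb P(V)$ and $X'=\mathbb P(V')$.

**Lemma 1.** *If $\mathbb Cv\cong\mathbb C$, there is a long exact sequence*
$$\cdots\to\mathbb H^{\alpha_0-1}\to H^{\alpha-\omega}(X')\xrightarrow{\,i_!\,}H^\alpha(X)\xrightarrow{\,r_0\,}\mathbb H^{\alpha_0}\to H^{\alpha-\omega+1}(X')\to\cdots$$
*in which $i_!$ is $H^*(X)$-linear and $i_!(1)=x$.*

*If $\mathbb Cv\cong\mathbb C^\sigma$, the same holds with $\chi\omega,\alpha_1,r_1,y$ in place of $\omega,\alpha_0,r_0,x$. We then write $j_!$ for $i_!$.*

*Proof.* By symmetry it suffices to treat the first case. We identify the terms in the exact sequence of the pair $(X,X\setminus X')$.

The affine space $X\setminus X'\cong V'$ contracts equivariantly to $[v]$. So restriction to it is $r_0$.

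Projecting $v$ orthogonally onto each line gives an equivariant section of $\omega$ that vanishes exactly on $X'$. Let $\theta\in H^\omega(X,X\setminus X')$ be the pullback of the Thom class along this section. Its image in $H^\omega(X)$ is $x$, because every section is homotopic to the zero section.

The open set $N=X\setminus\{[v]\}$ is a line bundle over $X'$. For a unit vector $w\in V'$, its fibre over $[w]$ consists of the points $[w+\lambda v]$ with $\lambda\in\mathbb C$. On this fibre our section is
$$[w+\lambda v]\longmapsto \frac{\bar\lambda\,(w+\lambda v)}{1+|\lambda|^2}.$$
Its derivative at $\lambda=0$ is $\lambda\mapsto\bar\lambda w$, which identifies $N$ with $\omega|_{X'}$ as a real $G$-bundle. Hence $\theta$ restricts to a Thom class of $N$. By (C) and excision,
$$H^{\alpha-\omega}(X')\cong H^\alpha(N,N\setminus X')\cong H^\alpha(X,X\setminus X').$$
This isomorphism is $H^*(X)$-linear and sends $1$ to $\theta$. ∎

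## 4. Generators and relations

Take $\alpha=\omega-m$ in Lemma 1, where $m\ge2$ is an integer. The terms on either side of $r_0$ are $H^{-m}(X')$ and $H^{1-m}(X')$, which vanish by (A). This and its symmetric counterpart give isomorphisms
$$r_0:H^{\omega-m}(X)\xrightarrow{\ \cong\ }\mathbb H^{2-m},\qquad r_1:H^{\chi\omega-m}(X)\xrightarrow{\ \cong\ }\mathbb H^{2-m}, \tag{2}$$
each valid whenever $X$ meets the relevant fixed component.

**Definition.** Let $\zeta_1\in H^{\omega-2}(B)$ and $\zeta_0\in H^{\chi\omega-2}(B)$ be the unique classes with $r_0(\zeta_1)=1$ and $r_1(\zeta_0)=1$.

These are the classes of the same names in [CHT]. Theirs have underlying class $1$ and fixed-point classes $(1,0)$ and $(0,1)$ respectively, so they have the same normalization.

On $X_{p,0}$ with $p\ge1$, the degree $\omega-2$ restricts to zero in $RO(\Pi X_{p,0})=RO(G)$. By (B) there is a unit in this degree, and by (2) that unit is an $A(G)$-multiple of $\zeta_1$. Together with symmetry, this shows:
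$$\zeta_1\text{ is invertible on }X_{p,0},\qquad \zeta_0\text{ is invertible on }X_{0,q}. \tag{3}$$
This also holds trivially on the empty space, whose cohomology $R_{0,0}$ is the zero ring.

**Lemma 2.** *The relations* (R2) *hold in $H^*(B)$.*

*Proof.* Since $B$ is connected, the normalizations give $\rho(\zeta_0)=\rho(\zeta_1)=1$. Apply the first case of Lemma 1 with $X=B$.

The class $r_0(\zeta_0\zeta_1)\in\mathbb H^{2\sigma-2}$ has underlying class $1$, so it equals $\xi$. Hence $\zeta_0\zeta_1-\xi$ lies in $i_!H^{\chi\omega-4}(X')$. By (2), $H^{\chi\omega-4}(X')\cong\mathbb H^{-2}=0$. This proves the first relation.

By (1), $r_0(\zeta_1y-e^2)=0$, so $\zeta_1y-e^2$ lies in $i_!H^{\chi\omega-2}(X')$. By (2), $H^{\chi\omega-2}(X')=A(G)\zeta_0$. Therefore
$$\zeta_1y-e^2=i_!(u\zeta_0)=u\zeta_0x\qquad\text{for some }u\in A(G).$$
Applying $\rho$ gives $c_1(\omega)=|u|\,c_1(\omega)$, so $|u|=1$. Applying $r_1$ gives $-e^2=ue^2$, so $|u^G|=-1$. Thus $u=[G]-1=1-\kappa$. ∎

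Since $(1-\kappa)^2=1$ and $(1-\kappa)e^2=-e^2$, the second relation is equivalent to $\zeta_0x=(1-\kappa)\zeta_1y+e^2$. So the presentation in the Theorem also respects the symmetry.

**Lemma 3.** *Part* (a) *and the relations* (R1) *and* (R3) *hold for all $p,q\ge0$. Moreover, for $p\ge1$,*
$$i_!:R_{p-1,q}\to R_{p,q}\ \text{ sends }x_k\text{ to }x_k,\qquad\text{and restriction to }X_{p-1,q}\text{ sends }y_l\text{ to }y_l. \tag{4}$$

*Proof.* We prove existence and uniqueness of $x_k$ by induction on $p$. The case $p=0$ is (3).

Let $p\ge1$ and $k\ge0$. The required degree is $\alpha=p\omega-k(\chi\omega-2)$, and
$$\alpha_0=(2p+2k)-2k\sigma .$$
By (D), both $\mathbb H^{\alpha_0}$ and $\mathbb H^{\alpha_0-1}$ vanish. So
$$i_!:H^{\alpha-\omega}(X_{p-1,q})\longrightarrow H^\alpha(X_{p,q})$$
is an isomorphism for every $k\ge0$. These isomorphisms commute with multiplication by $\zeta_0$, and the one for $k=0$ sends $x^{p-1}$ to $x^p$. Hence $i_!$ maps the solutions of $\zeta_0^kz=x^{p-1}$ bijectively onto the solutions of $\zeta_0^kz=x^p$. This completes the induction and gives $i_!(x_k)=x_k$. The argument for $y_k$ is symmetric.

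Uniqueness now implies (R1) and the second half of (4).

For $p\ge1$, linearity and (4) give $x_ky_l=i_!(x_ky_l)$. Symmetrically, $x_ky_l=j_!(x_ky_l)$ for $q\ge1$. So (R3) follows by induction on $p+q$, starting from $R_{0,0}=0$. ∎

## 5. Freeness and completeness

Let $Q_{p,q}$ be the abstract $\mathbb H$-algebra with the presentation in (b). Lemmas 2 and 3 give an algebra map
$$\phi:Q_{p,q}\to R_{p,q}.$$
We first describe the algebraic counterpart of $i_!$, and then show that $\phi$ is bijective.

### The algebraic push-forward

Call a Laurent monomial $\zeta_0^a\zeta_1^bx^sy^t$ with $s,t\ge0$ *admissible* if
$$(a\ge0\ \text{ or }\ s\ge p)\qquad\text{and}\qquad(b\ge0\ \text{ or }\ t\ge q).$$
Let $S_{p,q}\subset\mathbb H[\zeta_0^{\pm1},\zeta_1^{\pm1},x,y]$ be the span of the admissible monomials.

Setting $x_k=\zeta_0^{-k}x^p$ and $y_k=\zeta_1^{-k}y^q$ identifies $S_{p,q}$ with the algebra defined by (R1) alone. Indeed, (R1) gives $x_kx_l=x_k\zeta_0^kx_{k+l}=x^px_{k+l}$. So it reduces each monomial in $\zeta_0$, $x$ and the $x_k$ either to $\zeta_0^ax^s$ with $a\ge0$, or to $x^sx_k$ with $k\ge1$. The same holds for $\zeta_1$, $y$ and the $y_k$. The products of these reduced forms correspond bijectively to the admissible monomials.

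Thus $Q_{p,q}$ is the quotient of $S_{p,q}$ by the multiples of the two relations (R2) and by all monomials with $s\ge p$ and $t\ge q$.

For $p\ge1$, multiplication by $x$ carries $S_{p-1,q}$ onto the span of the monomials in $S_{p,q}$ with $s\ge1$. It preserves both kinds of relations just listed, so it induces a map
$$\mu:Q_{p-1,q}\to Q_{p,q}.$$
This map satisfies
$$\phi\mu=i_!\phi. \tag{5}$$
Indeed, by Lemma 1 and (4), both sides are linear over $\mathbb H[\zeta_0,\zeta_1,x,y,y_0,y_1,\dots]$, and both send $1$ to $x$ and $x_k$ to $x_k$. The elements $1$ and $x_k$ generate $Q_{p-1,q}$ as a module over that ring.

### Proof of (b) and (c)

We use induction on $p+q$. The relation $x_0y_0=0$ gives $Q_{0,0}=0=R_{0,0}$.

Let $p+q>0$ and fix a weight $n$. Write $[n]$ for the part of weight $n$. If $p,q\ge1$, symmetry lets us assume $n\ge0$. Otherwise it lets us assume $q=0$. So we may suppose
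$$p\ge1,\qquad\text{and either }n\ge0\text{ or }q=0 .$$
In both cases $\zeta_1^n$ is admissible. Consider the maps
$$Q_{p-1,q}[n-1]\oplus\mathbb H\ \xrightarrow{\ \psi\ }\ Q_{p,q}[n]\ \xrightarrow{\ \phi\ }\ R_{p,q}[n],\qquad \psi(z,h)=\mu(z)+h\zeta_1^n. \tag{6}$$

*The composite $\phi\psi$ is bijective.* Since $r_0(\zeta_1^n)=1$, the map $h\mapsto h\zeta_1^n$ is a section of $r_0$ in every degree of weight $n$. So Lemma 1 gives a split short exact sequence
$$0\to R_{p-1,q}[n-1]\xrightarrow{\ i_!\ }R_{p,q}[n]\xrightarrow{\ r_0\ }\mathbb H\to0 .$$
The claim follows from (5) and the induction hypothesis.

*The map $\psi$ is surjective.* Admissible monomials with $s\ge1$ lie in the image of $\mu$. One of weight $n$ with $s=0$ has $a\ge0$, because $p\ge1$, and it has $b-a-t=n$. By (R2),
$$\zeta_0^a\zeta_1^by^t=(\zeta_0\zeta_1)^a(\zeta_1y)^t\,\zeta_1^n=\xi^a\bigl(e^2+(1-\kappa)\zeta_0x\bigr)^t\zeta_1^n .$$
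Modulo the image of $\mu$, this equals $\xi^ae^{2t}\zeta_1^n$.

Since $\psi$ is surjective and $\phi\psi$ is bijective, both $\psi$ and $\phi$ are bijective. Bijectivity of $\phi$ proves (b). Bijectivity of $\psi$ and the induction hypothesis prove (c). This completes the proof of the Theorem. ∎

The proof also gives an explicit basis $F_{p,q}(n)$ in weight $n$. Starting from $F_{0,0}(n)=\emptyset$, take
$$F_{p,q}(n)=\begin{cases}\{\zeta_1^n\}\cup x\,F_{p-1,q}(n-1)&\text{if }p\ge1\text{ and }(n\ge0\text{ or }q=0),\\[2pt] \{\zeta_0^{-n}\}\cup y\,F_{p,q-1}(n+1)&\text{otherwise,}\end{cases}$$
where the products are formed as Laurent monomials. For example, $F_{3,1}(0)=\{1,\ \zeta_0x,\ xy,\ \zeta_1^{-1}x^2y\}$.

## 6. The infinite case

This section is not needed for the Theorem. It recovers the result on which the earlier proof depends.

**Corollary** (Costenoble [C]). *The algebra $H^*(B)$ is $Q=\mathbb H[\zeta_0,\zeta_1,x,y]/(\mathrm{R2})$, and it is free over $\mathbb H$.*

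*Proof.* Consider the maps $\phi:Q\to H^*(\mathbb P(V))$ for all coordinate subspaces $V$ with infinitely many coordinates of each type. This family is closed under passing from $V$ to $V'$.

Apply the argument for (6) in a single degree $\alpha$, with $\mu$ multiplication by $x$, or by $y$ in the symmetric case. It reduces bijectivity of $\phi$ in degree $\alpha$ to bijectivity in degree $\alpha-\omega$ if the weight is nonnegative, and in degree $\alpha-\chi\omega$ if the weight is negative. On iteration the weight eventually alternates between $0$ and $-1$, and each pair of steps subtracts $2+2\sigma$. So it suffices to show that both sides vanish in degrees $a+b\sigma$ with $a,b<0$.

For any $Y$, (A) gives
$$H^{a+b\sigma}(Y)=\widetilde H^a(S^{-b\sigma}\wedge Y_+)=0.$$
On the algebraic side, $Q[0]$ is generated as an $\mathbb H$-algebra by $\zeta_0x$, $\zeta_1y$ and $xy$, of degrees $2\sigma$, $2\sigma$ and $2+2\sigma$. An element of degree $a+b\sigma$ therefore has coefficients in groups $\mathbb H^{a'+b'\sigma}$ with $a',b'<0$. These vanish by the case where $Y$ is a point.

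Thus $\phi$ is bijective. In each degree the successive splittings (6) leave no remainder after finitely many steps, so the monomials they split off form a basis. ∎
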